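\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\Cc}{C_0^\infty}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[In and out states on slowly varying spacetimes]{Hadamard property of the \emph{in} and \emph{out} states for Dirac fields on slowly varying spacetimes}
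\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct \emph{in} and \emph{out} states for massive Dirac fields on spacetimes which vary slowly at large times but need not approach any stationary metric. We prove that they are Hadamard states if the accumulated deformation of the metric grows at most logarithmically. Bounded geometry is not required, and the mass gap can be dropped when the time derivatives of the coefficients are integrable. For metrics with $\p_t^n(g-g_\out)=O(t^{-\mu-\rho n})$ we find the exact ranges of $(\mu,\rho)$ for existence and for the Hadamard property, with and without a mass gap.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{\emph{In/out} vacuum states}
A quantum field on a time-dependent spacetime has no ground state. The usual substitute is to take a vacuum at time $t$, carry it to a fixed Cauchy surface by the field equation, and let $t\to\mp\infty$. The limits, when they exist, are the \emph{in} and \emph{out} states. It is not automatic that they satisfy the \emph{Hadamard condition}. This condition concerns arbitrarily high frequencies, and over an infinite time these can be redshifted to low frequencies, where particles are created.

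Ground states on stationary spacetimes are Hadamard states by the work of Sahlmann and Verch \cite{SV1}. Asymptotically static spacetimes were treated by G\'erard and Wrochna \cite{GW} for Klein-Gordon fields, and by G\'erard and Stoskopf \cite{GS} for Dirac fields. Our starting point is \cite[Thm.~1.1]{GS}. It gives pure Hadamard \emph{in/out} states for even dimensional spacetimes of bounded geometry which converge to static ones, with $n$-th time derivatives of the error in $O(|t|^{-\mu-n})$, $\mu>0$, provided that the limit Hamiltonians are invertible.

Among related works, Derezi\'nski and Siemssen \cite{DS} construct \emph{in/out} Klein-Gordon states under operator theoretic hypotheses, and Molodyk \cite{Mo} proves the Hadamard property for massive Klein-Gordon fields on asymptotically flat spacetimes. Finster, Murro and R\"oken \cite{FMR} prove it for the fermionic projector in small decaying potentials on Minkowski space, using integrability of time derivatives.

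In all these works the background has a limit. We show here that for Dirac fields no limit is needed, and we determine how far the decay and gap assumptions can be relaxed. We only discuss the \emph{out} state. The results for the \emph{in} state follow by reversing time.

\subsection{Results}
\subsubsection{Spacetimes and Dirac operators}
Let $M=I\times\Sigma$, where $I\supset[0,\infty)$ is an open interval and $\Sigma$ has any dimension $d\ge1$, and let
\[
g=-c^2dt^2+h_{ij}(d\mathrm{x}^i+b^idt)(d\mathrm{x}^j+b^jdt).
\]
We assume that $(M,g)$ is smooth and globally hyperbolic, that the $\Sigma_t=\{t\}\times\Sigma$ are space-like Cauchy surfaces, and that a spin structure is given. We consider $D=\slashed D+m$ with $m\in C^\infty(M;\R)$. By conformal covariance we may replace $(g,m)$ by $(c^{-2}g,cm)$. \emph{We therefore assume $c=1$}, and all hypotheses refer to these normalized data.

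The Dirac equation can be written as $\p_t\psi=\ii H(t)\psi$ in a fixed Hilbert space $\cH$ of spinors on $\Sigma$, see Subsect.~\ref{ss:ham}. We denote its unitary evolution by $U(t,s)$. A gauge invariant quasi-free state is given by an operator $0\le c^+\le\one$ on $\cH$, and it is pure if $c^+$ is a projection.

Using the norms and the connection $\nabla$ of $h_t=h(t,\cdot)$, we set for $n\ge1$
\begin{align*}
\kappa_n(t)&=\sup_\Sigma\big(|\p_t^nh|+|\nabla\p_t^nh|+|\p_t^nb|+|\nabla\p_t^nb|+|\p_t^nm|\big),\\
z(t)&=\sup_\Sigma\big(|\p_th|+|\p_tb|\big).
\end{align*}
Our hypotheses only concern times $t\ge t_0$, for some $t_0\ge1$. The standing one is
\begin{itemize}
\item[(G)] $h_t$ is complete, $\Scal(h_t)\ge-C$, $|b|\le b_0<1$, $|\nabla b|+|m|\le C$, and each $\kappa_n$ is bounded.
\end{itemize}
Here $\Scal$ is the scalar curvature. Nothing is assumed on the injectivity radius, the rest of the curvature, or higher spatial derivatives.

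\subsubsection{Slowly varying spacetimes}
We introduce conditions of slow variation, mass gap and polynomial redshift:
\begin{itemize}
\item[(S)] there is $\rho>0$ such that $\kappa_n(t)=O(t^{-\rho n})$ for all $n\ge1$;
\item[(M)] there is $\delta>0$ such that $\sigma(H(t))\cap(-\delta,\delta)=\emptyset$;
\item[(R)] $\int_{t_0}^Tz(t)\,dt=O(\log T)$ as $T\to\infty$.
\end{itemize}

\begin{theorem}\label{thm1}
Assume {\rm(G)}, {\rm(S)} and {\rm(M)}.
\begin{enumerate}
\item The norm limits
\[
c^\pm_\out=\lim_{t\to+\infty}U(0,t)\one_{\R^\pm}(H(t))U(t,0)
\]
exist and define a pure quasi-free state $\omega_\out$.
\item If {\rm(R)} holds, then $\omega_\out$ is a Hadamard state.
\end{enumerate}
\end{theorem}

Conditions (S) and (R) hold as soon as $\kappa_n=O(t^{-n})$. This is the endpoint $\mu=0$ of the decay condition in \cite{GS}. Since $\kappa_n$ is measured with $h_t$ itself, it also allows $h_t$ to grow like any power of $t$. Condition (M) holds if $b=0$ and $m$ is a non-zero constant. For such a mass the theorem applies to $g=-dt^2+h_t$ in each of the following cases:
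\begin{itemize}
\item[--] $h_t=t^{2p}k$, with $p\ge0$ and $k$ complete with scalar curvature bounded below;
\item[--] $h_t=\sum_jt^{2p_j}(d\mathrm{x}^j)^2$ on $\R^d$, for example the Kasner metrics;
\item[--] $h_t=t^{2p}k_{\log t}$, with $p\ge0$, $\Sigma$ compact and $s\mapsto k_s$ any smooth periodic family of metrics.
\end{itemize}
Condition (R) is sharp: in Subsect.~\ref{ss:massive} we give a family of metrics for which it is necessary and sufficient for the Hadamard property to hold under all rapidly decaying perturbations of the mass.

\subsubsection{Fields without a mass gap}
No spectral assumption is needed under the condition
\begin{itemize}
\item[(I)] $\int_{t_0}^\infty\kappa_n(t)\,dt<\infty$ for all $n\ge1$.
\end{itemize}

\begin{theorem}\label{thm2}
Assume {\rm(G)} and {\rm(I)}.
\begin{enumerate}
\item There is a selfadjoint operator $E_\out$ such that $U(0,t)\theta(H(t))U(t,0)$ tends to $\theta(E_\out)$ in norm, for all $\theta\in C([-\infty,+\infty])$.
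\item Every $c^+$ with $\one_{(0,\infty)}(E_\out)\le c^+\le\one_{[0,\infty)}(E_\out)$ defines a Hadamard state. In particular $\one_{(0,\infty)}(E_\out)$ defines a pure Hadamard state.
\item All weak limit points of $U(0,t)\one_{\R^+}(H(t))U(t,0)$ as $t\to+\infty$ are of this form. If $\Ker E_\out=\{0\}$, this family converges strongly.
\end{enumerate}
\end{theorem}

\subsubsection{Asymptotically stationary spacetimes}
Let $h_\out$ be a metric of bounded geometry on $\Sigma$. Let $b_\out$ and $m_\out$ be a vector field and a real function, bounded with all their covariant derivatives, with $\sup|b_\out|<1$. For $\mu>0$ and $0\le\rho\le1$ we say that $D$ is \emph{of type $(\mu,\rho)$} if, uniformly on $(\Sigma,h_\out)$,
\[
\p_t^n\nabla_\out^j\big(h-h_\out,\ b-b_\out,\ m-m_\out\big)=O(t^{-\mu-\rho n}),\qquad n,j\ge0.
\]
Let $H_\out$ be the Hamiltonian of the limit data. We call $D$ \emph{massive} if $0\notin\sigma(H_\out)$. A \emph{vacuum} is an orthogonal projection $c^\vac$ with $\one_{(0,\infty)}(H_\out)\le c^\vac\le\one_{[0,\infty)}(H_\out)$. It is unique if $\Ker H_\out=\{0\}$. We set
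\[
c^+(t)=U(0,t)J_t^{-1}c^\vac J_tU(t,0),
\]
where $J_t$ is the canonical identification of the spinors of $h_t$ and $h_\out$, see Subsect.~\ref{ss:stat}. Unless stated otherwise, limits and limit points are taken as $t\to+\infty$ in the weak operator topology.

\begin{theorem}\label{thm3}
Fix $d\ge1$, $\mu>0$ and $0\le\rho\le1$, and let $D$ range over the operators of type $(\mu,\rho)$.
\begin{enumerate}
\item $c^+(t)$ converges for all massive $D$ if and only if $\rho>0$ or $\mu>1$. The convergence is then in norm.
\item $c^+(t)$ converges to a Hadamard state for all massive $D$ if and only if $\mu+\rho\ge1$ and $(\mu,\rho)\ne(1,0)$.
\item All limit points of $c^+(t)$ are Hadamard states, for all $D$ and all vacua, if and only if $\mu+\rho>1$.
\item $c^+(t)$ converges for all $D$ and all vacua if and only if $\mu>1$. The convergence is then strong, and the limit is a pure Hadamard state. For $\mu<1$ it can fail even if $\Ker H_\out=\{0\}$.
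\end{enumerate}
\end{theorem}

The theorem of \cite{GS} is contained in the case $\rho=1$, $b_\out=0$ of (1) and (2), see Remark~\ref{rem:GS}. By (4), its gap condition cannot simply be replaced by the absence of zero modes.

Two questions are left open. We do not have a necessary and sufficient condition for the Hadamard property on an arbitrary individual spacetime. Also, for $\mu=1$ and $\rho>0$ our counterexample in (4) has zero modes, and we do not know if they can be avoided.

\subsection{Outline of the proof}
The proof in \cite{GS} uses pseudodifferential calculus on $\Sigma$ and bounds on $U(t,s)$ in all Sobolev spaces, uniform in time. Neither is available here, and we work in the time variable only.

Given a solution $\psi$, we form $\psi_+=f(D_t)\psi$, where $f$ is a smooth step function and $f(D_t)$ is essentially a truncated Hilbert transform. In $r=(\p_t-\ii H(t))\psi_+$ the singularity $1/s$ of the kernel is cancelled by the factor $H(t+s)-H(t)$. Hence $r$ is smooth in $t$, however rough $\psi$ is. Under (S) and (M), after a change of time coordinate, $r$ also decays faster than any power of $t$. This gives an operator $W$ with
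\[
U(t,0)W\psi(0)=\psi_+(t)+\int_t^\infty U(t,t')r(t')\,dt'.
\]
Under (R) or (I), an energy estimate shows that the integral is smooth in $t$. Since $\p_t$ is time-like, $W$ is then a Hadamard state. With a gap, $W=c^+_\out$. Without a gap, the states of interest are dominated by $W$ and inherit its Hadamard property.

Several ingredients have known antecedents. The existence part of Thm.~\ref{thm1} is in the spirit of higher order adiabatic theory \cite{Ne}, and time averages of the evolution are used in quasi-adiabatic continuation \cite{HW}. The operator $E_\out$ is an asymptotic energy in the sense of scattering theory \cite{DG}. Lemma~\ref{lem:crit} is a form of the description of the Hadamard condition by Hilbert space valued distributions \cite{SVW}. The non-Hadamard examples rely on the redshift near a horizon, as in the Hawking effect \cite{FH}.

\subsection{Plan of the paper}
Sect.~\ref{s:quant} gives the criterion for Hadamard states that we use. In Sect.~\ref{s:geom} we turn the geometric hypotheses into bounds on $H(t)$. Sect.~\ref{s:split} studies the splitting $\psi\mapsto\psi_+$. The positive results are proved in Sect.~\ref{s:out} and the negative ones in Sect.~\ref{s:ex}.

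\subsection{Notation}
We write $\R^\pm=\{\pm\lambda>0\}$, $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$, $D_x=-\ii\p_x$ and $H^{(n)}=\p_t^nH$. The scalar product $(\cdot|\cdot)$ of $\cH$ is linear on the right. Bundles are omitted from the notation for spaces of sections. Clifford multiplication satisfies $\gamma(X)^2=g(X,X)$, as in \cite{GS}.

\section{Quantization of Dirac equations}\label{s:quant}
\subsection{Quasi-free and Hadamard states}
We refer to \cite{Di} and \cite[Sect.~2]{GS} for the following background. Cauchy data in $\Cc(\Sigma)$ give smooth, spatially compact solutions, and $U(t,s)$ is unitary. Let $0\le c^+\le\one$ and $c^-=\one-c^+$. Up to smooth bundle isomorphisms, which do not change wavefront sets, the two-point functions $\Lambda^\pm$ of the associated state are the sesquilinear forms
\[
(v,v')\mapsto(Kv|c^\pm Kv'),\qquad Kv=\int U(0,t)v(t)\,dt,\quad v\in\Cc(M).
\]
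They satisfy $D\Lambda^\pm=\Lambda^\pm D=0$ and $\Lambda^++\Lambda^-=\ii G$, where $G$ is the causal propagator.

Let $\cN$ be the set of non-zero null covectors, and $\cN^\pm$ the subset of those which are positive, resp.\ negative, on future time-like vectors. The state is a \emph{Hadamard state} \cite{Ho} if
\[
\WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm.
\]
We then also say that $c^+$ is Hadamard. We use two standard facts, see \cite{SV2}. First, $\WF(G)'\subset\cN\times\cN$. Second, the Hadamard condition holds on $M$ if it holds on a region $\{t>t_1\}$.

\subsection{A criterion}
Assume that $\p_t$ is future directed time-like. For $v\in\Cc(M)$ supported over a chart of $\Sigma$ and $\xi=(\tau,k)\in\R^{1+d}$, we set $v_\xi=\e^{\ii(\tau t+k\cdot\mathrm{x})}v$.

\begin{lemma}\label{lem:crit}
The following are equivalent:
\begin{itemize}
\item[(a)] $c^+$ is Hadamard;
\item[(b)] $\|c^\pm Kv_\xi\|=O(\langle\xi\rangle^{-\infty})$ on $\{\pm\tau\le0\}$, for all $v$;
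\item[(c)] the same bound holds on $\{\pm\tau\le-\epsilon|\xi|\}$, for all $v$ and $\epsilon>0$.
\end{itemize}
\end{lemma}
\begin{proof}
The localized Fourier transforms of $\Lambda^\pm$ at $(\xi,-\xi')$ are $(Kv_\xi|c^\pm Kv'_{\xi'})$, and $\cN^\pm=\cN\cap\{\pm\tau>0\}$. Since $\|c^\pm u\|^2\le(u|c^\pm u)$, (a) implies (b), which implies (c).

Assume (c). As $\|Kv_\xi\|$ is bounded, $\WF(\Lambda^\pm)'$ has no point with $\pm\tau<0$ or $\pm\tau'<0$. The equations $D\Lambda^\pm=\Lambda^\pm D=0$ then give $\WF(\Lambda^\pm)'\subset(\cN^\pm\cup o)\times(\cN^\pm\cup o)$, where $o$ is the zero section. The wavefront sets of $\Lambda^+$ and $\Lambda^-$ are thus disjoint, so each is contained in that of the sum $\ii G$. This excludes $o$ and proves (a).
\end{proof}

\begin{lemma}\label{lem:dom}
Let $c^+$ be Hadamard.
\begin{enumerate}
\item If a state satisfies $\tilde c^\pm\le2c^\pm$ for both signs, then it is Hadamard.
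\item Let $\tilde c^+$ be Hadamard for a Dirac operator which equals $D$ for small $|t|$. Then $\|(c^+-\tilde c^+)u\|\le C\|u\|_{L^1}$ for $u\in\Cc(\Sigma)$ supported in a fixed compact set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from (b) and $\|\tilde c^\pm u\|^2\le(u|\tilde c^\pm u)\le2\|u\|\|c^\pm u\|$.

For (2), note that $c^+-\tilde c^+=\tilde c^--c^-$. If $v$ is supported near $t=0$, (b) shows that $\|(c^+-\tilde c^+)Kv_\xi\|$ decays rapidly in all directions. A partition of unity and Fourier inversion give $\|(c^+-\tilde c^+)Kv\|\le C\|v\|_{L^1(M)}$ for $v$ supported in a fixed compact set near $t=0$. We then let $v$ tend to $\delta(t)\otimes u$.
\end{proof}

\section{Dirac operators on slowly varying spacetimes}\label{s:geom}
\subsection{The Hamiltonian}\label{ss:ham}
The future unit normal to $\Sigma_t$ is $e_0=\p_t-b$. As in \cite{BG,BGM}, we transport local orthonormal frames $(e_j)_{1\le j\le d}$ of $h_0$ by
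\[
\p_te_j=-\mathsf{k}e_j,\qquad \mathsf{k}=\tfrac12h^{-1}\p_th.
\]
They remain orthonormal for $h_t$, and their transition functions do not depend on $t$. Their lifts therefore identify the spinor bundles over all $\Sigma_t$ with one Hermitian bundle over $\Sigma$. In these frames $\alpha_0=\ii\gamma(e_0)$ and $\alpha_j=-\gamma(e_0)\gamma(e_j)$ are constant, anticommuting Hermitian matrices of square $\one$. We also denote by $\nabla$ the spin connection of $h_t$.

The Gauss formula for spinors \cite{BGM} gives
\[
D=-\gamma(e_0)\big(\nabla^S_{e_0}+\tfrac12\tr\mathsf{k}-\tfrac12\operatorname{div}b\big)+\sum_j\gamma(e_j)\nabla_{e_j}+m,
\]
where $\nabla^S$ is the spin connection of $g$. The Levi-Civita connection of $g$ satisfies $\nabla^g_{e_0}e_0=0$ and $\nabla^g_{e_0}e_j=-\nabla_be_j+\Omega e_j$, where $\Omega$ is the antisymmetric part of $X\mapsto\nabla_Xb$. Hence $\nabla^S_{e_0}$ equals $\p_t-\nabla_b$ plus the spinor representative of $\Omega$.

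We multiply spinors by $(d\mathrm{Vol}_{h_t})^{1/2}$, which removes the term $\frac12\tr\mathsf{k}$, and let $\cH$ be the space of $L^2$ spinor valued half-densities. Then $D$ becomes $-\gamma(e_0)(\p_t-\ii H(t))$, with
\begin{equation}\label{eq:H}
H(t)=\slashed D_t-\ii\nabla_b+\Theta(\nabla b)+m\alpha_0,\qquad\slashed D_t=-\ii\sum_j\alpha_j\nabla_{e_j}.
\end{equation}
Here $\Theta(\nabla b)$ is a fixed linear, matrix valued function of the frame components of $\nabla b$. The operator $H(t)$ is symmetric because the evolution is unitary. If $b=0$ and $m$ is constant, then $H(t)^2=\slashed D_t^2+m^2$.

\subsection{Reduction to hypotheses on $\R$}\label{ss:red}
Assume (G). Let $\vartheta$ be smooth and non-decreasing, equal to $t_0$ for $t\le t_0$ and to $t$ for $t\ge t_0+1$. We replace $h,b,m$ at time $t\in\R$ by their values at time $\vartheta(t)$, which replaces $H(t)$ by $H(\vartheta(t))$. The new metrics $h_t$ are complete and equivalent, locally uniformly in $t$, and causal curves have speed at most $2$. So all $\Sigma_t$ are Cauchy surfaces of the new spacetime.

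Nothing has changed for $t>t_0+1$. Hence neither the existence of our limits nor their Hadamard property is affected. \emph{From now on $I=\R$, {\rm(G)} holds for all $t$, and $H(t)$ is constant for $t\le0$.}

\subsection{Bounds on the Hamiltonian}
We set $\|u\|_t=\|(H(t)+\ii)u\|$ and $\eta_n=\kappa_1+\dots+\kappa_n$.

\begin{proposition}\label{prop:H}
$H(t)$ is essentially selfadjoint on $\Cc(\Sigma)$. For $u\in\Cc(\Sigma)$ and $n\ge1$,
\begin{align}
\|H^{(n)}(t)u\|&\le C_n\eta_n(t)\|u\|_t,\label{eq:Hn}\\
\|H'(t)u\|&\le Cz(t)\|H(t)u\|+C\kappa_1(t)\|u\|.\label{eq:H1}
\end{align}
Under {\rm(S)} one can replace $\eta_n(t)$ by $\langle t\rangle^{-\rho n}$ in \eqref{eq:Hn}.
\end{proposition}
\begin{proof}
A symmetric first order differential operator with bounded principal symbol on a complete manifold is essentially selfadjoint \cite{Ch}. The Lichnerowicz formula $\slashed D_t^2=\nabla^*\nabla+\frac14\Scal(h_t)$ and (G) give
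\[
\|\nabla u\|\le\|\slashed D_tu\|+C\|u\|\le\|H(t)u\|+b_0\|\nabla u\|+C'\|u\|.
\]
Since $b_0<1$, we obtain $\|\nabla u\|\le C\|u\|_t$.

By the variation formula for the Levi-Civita connection, for a fixed vector $X$,
\[
\p_t\,h(\nabla_Xe_j,e_l)=h((\nabla_{e_j}\mathsf{k})X,e_l)-h((\nabla_{e_l}\mathsf{k})X,e_j).
\]
The time derivative of $\nabla_X$ on half-densities is $-\frac12X(\tr\mathsf{k})$. Writing $*$ for contractions with constant coefficients in the frame, we see that $\p_t\nabla_{e_j}$ is the sum of $\p_th*\nabla$ and a term of order zero, linear in $\nabla\p_th$. For a tensor $T$ we have $\p_t\nabla T=\nabla\p_tT+\nabla\p_th*T$, and the time derivatives of the frame components of $T$ are the components of $\p_tT+\p_th*T$.

By induction, $H^{(n)}=\sum_jA_{n,j}\nabla_{e_j}+B_n$, where the coefficients are polynomials in the components of $b$, $\nabla b$ and the tensors occurring in $\kappa_1,\dots,\kappa_n$. Each monomial carries $n$ time derivatives in total. The coefficients are thus bounded by $C\sum\kappa_{n_1}\cdots\kappa_{n_p}$, summed over $n_1+\dots+n_p=n$. Moreover $|A_{1,j}|\le Cz$ and $z\le\kappa_1$. This proves all the bounds.
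\end{proof}

\subsection{Asymptotically stationary spacetimes}\label{ss:stat}
Let $D$ be of type $(\mu,\rho)$. Then (G) holds for large $t$, and
\begin{equation}\label{eq:type}
\kappa_n(t)=O(t^{-\mu-\rho n}),\qquad z(t)=O(t^{-\mu-\rho}).
\end{equation}
The map $(h_\out^{-1}h_t)^{1/2}$ sends orthonormal frames of $h_t$ to those of $h_\out$. It lifts to a pointwise unitary map $J_t$ on spinor valued half-densities, smooth in $t$, see \cite{BG}. Writing \eqref{eq:H} in the frames $(h_\out^{-1}h_t)^{-1/2}e_j^\out$, with $(e_j^\out)$ orthonormal for $h_\out$, we find
\begin{equation}\label{eq:J}
\|(J_tH(t)J_t^{-1}-H_\out)(H_\out+\ii)^{-1}\|+\|\p_tJ_t\|=O(t^{-\mu}).
\end{equation}
The next lemma is a known continuity property, see \cite{Le}.

\begin{lemma}\label{lem:riesz}
$J_t\theta(H(t))J_t^{-1}\to\theta(H_\out)$ in norm for all $\theta\in C([-\infty,+\infty])$.
\end{lemma}
\begin{proof}
Let $H_1=J_tH(t)J_t^{-1}$ and $V=H_1-H_\out$. By \eqref{eq:J}, both $V\langle H_\out\rangle^{-1}$ and $V\langle H_1\rangle^{-1}$ are $O(t^{-\mu})$. By symmetry and interpolation, so is $\langle H_1\rangle^{-1/2}V\langle H_\out\rangle^{-1/2}$. We have $\arctan\lambda=\int_1^\infty\operatorname{Re}(\lambda+\ii y)^{-1}dy$ and $\int_1^\infty\langle\lambda\rangle|\lambda\pm\ii y|^{-2}dy\le C$. The resolvent identity and the Cauchy-Schwarz inequality then give $\arctan H_1-\arctan H_\out=O(t^{-\mu})$. Polynomials in $\arctan$ are dense in $C([-\infty,+\infty])$.
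\end{proof}

\begin{remark}\label{rem:GS}
After normalization, the operators of \cite{GS} are massive and of type $(\mu,1)$, with $b_\out=0$. In that paper the slices are identified along the normal flow. By \cite[Props.~4.3 and 5.3]{GS}, the resulting \emph{out} state is the limit of the evolved projections $\one_{\R^+}(\slashed D_t+m\alpha_0)$. Since $b_\out=0$, \eqref{eq:J} and Lemma~\ref{lem:riesz} also apply to $\slashed D_t+m\alpha_0$. So this state equals $\lim c^+(t)$.
\end{remark}

\section{Frequency splitting in time}\label{s:split}
\subsection{Notation}
In this section $H(t)$ is either the Hamiltonian above or the one obtained from it by a change of time coordinate. We set $R(t)=(H(t)+\ii)^{-1}$ and assume that the functions
\begin{equation}\label{eq:eps}
\epsilon_n(t)=\sum_{j=1}^n\ \sup_{|t'-t|\le1}\|H^{(j)}(t')R(t')\|,\qquad n\ge1,
\end{equation}
are bounded on $\R$. We measure the gap by $w(t)=\|R(t)\|^{-1}\ge1$.

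Since $|\p_t\|u\|_t|\le\epsilon_1\|u\|_t$, the norms $\|\cdot\|_t$ and $\|\cdot\|_{t'}$ are uniformly equivalent for $|t-t'|\le1$. So the $H(t)$ have a common domain $\cD$, and $H(t)$ is smooth in $B(\cD,\cH)$ by Taylor's formula. When working near time $t$ we give $\cD$ the norm $\|\cdot\|_t$. From $R'=-RH'R$ and $w(t)\|u\|\le\|u\|_t$ we get, for $j\ge0$ and $|t'-t|\le1$,
\begin{equation}\label{eq:R}
\|R^{(j)}(t')\|_{B(\cH,\cD)}\le C_j,\qquad\|R^{(j)}(t')\|_{B(\cH)}\le C_jw(t)^{-1}.
\end{equation}

\subsection{The positive frequency part of a solution}
Fix a real even $\chi\in\Cc((-1,1))$ with $\chi(0)=1$ and $\hat\chi\ge0$. Let
\[
f(\lambda)=\frac12+\frac1{2\pi}\int\chi(s)\frac{\sin\lambda s}{s}\,ds.
\]
Then $f'=\hat\chi/2\pi$ is a non-negative analytic Schwartz function of integral one. Hence $f$ is an increasing homeomorphism from $[-\infty,+\infty]$ to $[0,1]$. It decays rapidly at $-\infty$, and $f(-\lambda)=1-f(\lambda)$. In particular
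\begin{equation}\label{eq:dom}
\one_{[0,\infty)}\le2f,\qquad\one_{(-\infty,0]}\le2(1-f).
\end{equation}
For $u\in\Cc(\Sigma)$ and $\psi(t)=U(t,0)u$ we set
\[
\psi_+(t)=(f(D_t)\psi)(t)=\frac12\psi(t)+\frac1{2\pi\ii}\,\mathrm{p.v.}\!\int\frac{\chi(s)}{s}\psi(t+s)\,ds,
\]
and $r=(\p_t-\ii H(t))\psi_+$.

\begin{proposition}\label{prop:split}
For all integers $N,L\ge0$ and all $t\in\R$:
\begin{enumerate}
\item $\|\p_t^Nr(t)\|\le C_{N,L}\,\epsilon_{N+L+2}(t)\,w(t)^{-L}\|u\|$;
\item $\|\psi_+(t)-f(H(t))\psi(t)\|\le C\epsilon_1(t)\,w(t)^{-1/2}\|u\|$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\psi=R(-\ii\psi'+\ii\psi)$. So if $A(t')\in B(\cD,\cH)$ is continuous, compactly supported, and $C^1$ outside a finite set with integrable derivative, then
\begin{equation}\label{eq:ibp}
\int A\psi\,dt'=\int(\mathcal TA)\psi\,dt',\qquad\mathcal TA=\ii(AR)'+\ii AR\in B(\cH).
\end{equation}

(1) Since $(\p_t-\ii H(t))\psi(t+s)=\ii(H(t+s)-H(t))\psi(t+s)$,
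\[
r(t)=\int B(t,t')\psi(t')\,dt',\qquad B(t,t')=\frac{\chi(t'-t)}{2\pi}\int_0^1H'(t+y(t'-t))\,dy.
\]
The kernel $B$ is smooth. Its derivatives of order at most $n$ are $O(\epsilon_{n+1}(t))$ in $B(\cD,\cH)$. We apply \eqref{eq:ibp} $L+1$ times to $A=\p_t^NB(t,\cdot)$. The operator $\mathcal T^{L+1}A$ is a linear combination of products $A^{(j)}R^{(j_0)}R^{(j_1)}\cdots R^{(j_L)}$ with $j\le L+1$. We use the first bound in \eqref{eq:R} for $R^{(j_0)}$ and the second for the other $L$ factors. This gives (1), since $\|\psi(t')\|=\|u\|$.

(2) Fix $t$ and write $H=H(t)$, $V(\sigma)=H(t+\sigma)-H$. Duhamel's formula reads
\[
\psi(t+s)-\e^{\ii sH}\psi(t)=\ii\int_0^s\e^{\ii(s-\sigma)H}V(\sigma)\psi(t+\sigma)\,d\sigma.
\]
Multiplying by $\chi(s)/(2\pi\ii s)$ and integrating, we obtain
\[
\psi_+(t)-f(H)\psi(t)=\int_{-1}^1A(\sigma)\psi(t+\sigma)\,d\sigma,\qquad A(\sigma)=\Phi(\sigma,H)V(\sigma),
\]
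where
\[
\Phi(\sigma,\lambda)=\frac1{2\pi}\int_0^\infty\frac{\chi(|\sigma|+y)}{|\sigma|+y}\,\e^{\ii y\lambda\sgn\sigma}dy.
\]
Estimating this integral directly, and also after one integration by parts, gives
\[
|\Phi|+|\sigma\p_\sigma\Phi|\le C\min\big(\log(2/|\sigma|),|\sigma\lambda|^{-1}\big)\le C'|\sigma|^{-3/4}\langle\lambda\rangle^{-1/2}
\]
for $0<|\sigma|\le1$. On the spectrum of $H$ we have $\langle\lambda\rangle\ge w(t)$. In $B(\cD,\cH)$ we have $V(\sigma)=O(\epsilon_1(t)|\sigma|)$ and $V'(\sigma)=O(\epsilon_1(t))$. Therefore $A$ tends to $0$ at $\sigma=0$, vanishes near $\pm1$, and
\[
\|A(\sigma)\|_{B(\cD,\cH)}+\|A'(\sigma)\|_{B(\cD,\cH)}\le C\epsilon_1(t)w(t)^{-1/2}|\sigma|^{-3/4}.
\]
One application of \eqref{eq:ibp} proves (2).
\end{proof}

\section{The \emph{in/out} vacuum states}\label{s:out}
We assume (G) throughout this section, in the form of Subsect.~\ref{ss:red}.

\subsection{An energy estimate}
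\begin{lemma}\label{lem:energy}
For $N\ge1$ there is $C_N$ with the following property. Let $t_1\in\R$ and $r\in C^\infty(\R;\cH)$, and suppose that
\[
\mathcal I=\sum_{j\le N}\int_{t_1}^\infty\exp\Big(C_N\int_{t_1}^tz\Big)\Big(1+\int_{t_1}^t\eta_N\Big)^N\|\p_t^jr(t)\|\,dt<\infty.
\]
Then $\phi(t)=\int_t^\infty U(t,t')r(t')\,dt'$ belongs to $C^N([t_1,\infty);\cH)$, and $\|\p_t^l\phi(t)\|\le C_N\mathcal I$ for $l\le N$ and $t\ge t_1$.
\end{lemma}
\begin{proof}
The space $\Cc(M)$ is dense for the norm $\mathcal I$: cut off in $t$, then project onto finitely many vectors of an orthonormal basis contained in $\Cc(\Sigma)$. Also $\mathcal I$ decreases when $t_1$ increases. So it suffices to prove the bound at $t=t_1$ for $r\in\Cc(M)$. In that case $\phi$ is smooth, spatially compact, and zero for large $t$.

Let $\phi_l=\p_t^l\phi$ and $\varrho=\sum_{j\le N}\|\p_t^jr\|$. Then
\begin{equation}\label{eq:phil}
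\phi_{l+1}-\ii H\phi_l=-\p_t^lr+\ii\sum_{j=1}^l\binom ljH^{(j)}\phi_{l-j}.
\end{equation}
By \eqref{eq:Hn} and induction on $l<N$, this gives
\[
\|H\phi_l\|\le\|\phi_{l+1}\|+C\sum_{j\le l}\|\phi_j\|+C\varrho.
\]
We use this to bound the right-hand side of \eqref{eq:phil}, with \eqref{eq:H1} for $j=1$ and \eqref{eq:Hn} for $j\ge2$. Since $H$ is symmetric and $z\le\eta_N\le C$, we get for $l\le N$ and almost every $t$
\[
-\p_t\|\phi_l\|\le C_0\Big(z\|\phi_l\|+\eta_N\sum_{j<l}\|\phi_j\|+\varrho\Big).
\]
Set $X=\exp(C_0\int_{t_1}^tz)$, $Y=1+C_0\int_{t_1}^t\eta_N$ and $\mathcal E=X\sum_{l\le N}Y^{N-l}\|\phi_l\|$. Since $\p_tY^{N-j}\ge C_0\eta_N\sum_{j<l\le N}Y^{N-l}$, we obtain $-\p_t\mathcal E\le CXY^N\varrho$. We integrate this over $[t_1,\infty)$.
\end{proof}

\subsection{Construction of a Hadamard state}
We treat two cases together. In \emph{Case 1} we assume (S) and (M). Decreasing $\rho$, we can suppose $\rho\le\frac12$. We then fix a smooth function $\ell\ge1$, equal to $1$ for $t\le0$ and to $t^\rho$ for large $t$. In \emph{Case 2} we assume (I) and set $\ell=1$.

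\begin{proposition}\label{prop:W}
In both cases the norm limit
\[
W=\lim_{t\to+\infty}U(0,t)f\big(\ell(t)H(t)\big)U(t,0)
\]
exists, and $0\le W\le\one$. It is Hadamard in Case 2, and in Case 1 if {\rm(R)} holds.
\end{proposition}
\begin{proof}
\emph{Step 1: change of time coordinate.} In the coordinate $s=\int_0^t\ell^{-1}$ the Hamiltonian is $\hat H=\ell H$. We apply Sect.~\ref{s:split} to $\hat H$, so that $\epsilon_n$, $w$, $\psi_+$ and $r$ now refer to the variable $s$.

In Case 1, induction gives
\[
\p_s^n\hat H=(\ell\p_t)^n(\ell H)=\sum_{j=0}^np_{n,j}\,\ell^{j+1}H^{(j)},
\]
where the $p_{n,j}$ are polynomials in the bounded functions $\ell^{i-1}\ell^{(i)}$, $i\ge1$. By Prop.~\ref{prop:H} and (M),
\[
\|\p_s^n\hat Hu\|\le C_n\ell\|u\|_t\le C_n'\|(\hat H+\ii)u\|.
\]
So the $\epsilon_n$ are bounded. Moreover $w\ge\delta\ell\ge\delta s^\rho$ for large $s$. By Prop.~\ref{prop:split}, all derivatives of $r$ are $O(s^{-\infty})\|u\|$ as $s\to+\infty$.

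In Case 2 we have $s=t$, and the $\epsilon_n$ are bounded by \eqref{eq:Hn}. On $[t-1,t+1]$ we apply the inequality $\sup\|F\|\le\int(\|F\|+\|F'\|)$ to $F=H^{(j)}$ in $B(\cD,\cH)$. This gives $\epsilon_n(t)\le C\int_{t-1}^{t+1}\eta_{n+1}$. So each $\epsilon_n$ is integrable and tends to $0$.

\emph{Step 2: existence of the limit.} In both cases $\epsilon_1w^{-1/2}\to0$, and $\|r\|/\|u\|$ is bounded by an integrable function on $\R^+$ which does not depend on $u$. We have $\p_s\big(U(0,t)\psi_+\big)=U(0,t)r$. Thus $U(0,t)\psi_+$ converges, uniformly for $u\in\Cc(\Sigma)$ with $\|u\|\le1$. By Prop.~\ref{prop:split} (2) the norm limit $W$ exists, and
\begin{equation}\label{eq:key}
U(t,0)Wu=f(D_s)\psi+\phi,\qquad\phi(t)=\int_t^\infty U(t,t')\frac{r(s(t'))}{\ell(t')}\,dt'.
\end{equation}

\emph{Step 3: regularity of $\phi$.} We apply Lemma~\ref{lem:energy} in the original variable $t$. In Case 1, the weight in $\mathcal I$ is polynomially bounded by (R). All $t$-derivatives of the source are $O(t^{-\infty})\|u\|$, because $s\sim t^{1-\rho}/(1-\rho)$. In Case 2 the weight is bounded, and all derivatives of the source have $L^1$ norm $O(\|u\|)$. In both cases we conclude that
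\begin{equation}\label{eq:smooth}
\|\p_s^N\phi\|\le C_N\|u\|\quad\text{for all }N,\text{ locally uniformly in time}.
\end{equation}

\emph{Step 4: the Hadamard property.} We use Lemma~\ref{lem:crit} in the time coordinate $s$. By \eqref{eq:key},
\[
(u|WKv_\xi)=\int(\psi|f(D_s)v_\xi)\,ds+\int(\phi|v_\xi)\,ds.
\]
By \eqref{eq:smooth} and integration by parts in $s$, the second term is $O(\langle\tau\rangle^{-\infty})\|u\|$, uniformly in $k$. The function $f(D_s)v_\xi$ is supported in a fixed bounded time interval. Its norm in $L^2(\R;\cH)$ is that of $f(D_s+\tau)v$, which is $O(\langle\tau\rangle^{-\infty})$ for $\tau\le0$ by Plancherel's formula.

As $\Cc(\Sigma)$ is dense in $\cH$, we get $\|WKv_\xi\|=O(\langle\tau\rangle^{-\infty})$ for $\tau\le0$, uniformly in $k$. The same argument applies to $\one-W$ for $\tau\ge0$, since $U(t,0)(\one-W)u=f(-D_s)\psi-\phi$. This proves condition (c) of Lemma~\ref{lem:crit}.
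\end{proof}

\subsection{Proofs of the positive results}
\begin{proof}[Proof of Thm.~\ref{thm1}]
By (M), $\|f(\ell H)-\one_{\R^+}(H)\|\le f(-\delta\ell)\to0$. Hence $c^+_\out=W$ and $c^-_\out=\one-W$. A norm limit of projections is a projection, and Prop.~\ref{prop:W} gives the Hadamard property.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm2}]
By Prop.~\ref{prop:W} and the continuous functional calculus, $U(0,t)\theta(H(t))U(t,0)\to(\theta\circ f^{-1})(W)$ in norm. For $u\in\Cc(\Sigma)$ we have $(\p_t-\ii H)(H+\ii)\psi=H'\psi$. By \eqref{eq:Hn}, (I) and Gronwall's inequality,
\begin{equation}\label{eq:bdd}
\sup_{t\ge0}\|U(t,0)u\|_t\le C_u.
\end{equation}
Taking $\theta(\lambda)=\min(|\lambda|/L,1)$ gives $\|\one_{\{0,1\}}(W)u\|\le C_u/L$ for all $L>0$. So $0$ and $1$ are not eigenvalues of $W$, and $E_\out=f^{-1}(W)$ is selfadjoint. This proves (1).

For $c^+$ as in (2), \eqref{eq:dom} gives $c^+\le2W$ and $c^-\le2(\one-W)$. So Lemma~\ref{lem:dom} (1) applies.

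Let $c^+$ be a limit point as in (3). If $\theta_\pm\in C([-\infty,+\infty])$ satisfy $\theta_-\le\one_{(0,\infty)}$ and $\theta_+\ge\one_{[0,\infty)}$, then $\theta_-(E_\out)\le c^+\le\theta_+(E_\out)$ by (1). Monotone limits give the inequalities in (2). If $\Ker E_\out=\{0\}$, there is only one limit point and it is a projection. Finally, weak convergence of orthogonal projections to a projection is strong.
\end{proof}

\begin{proof}[Proof of sufficiency in Thm.~\ref{thm3}]
By \eqref{eq:type}, (S) holds if $\rho>0$, (R) holds if $\mu+\rho\ge1$, and (I) holds if $\mu+\rho>1$.

Let $D$ be massive. Then (M) holds by \eqref{eq:J}. Take $\theta$ continuous and equal to $\one_{\R^+}$ outside a small neighborhood of $0$. Lemma~\ref{lem:riesz} shows that
\[
\|c^+(t)-U(0,t)\one_{\R^+}(H(t))U(t,0)\|\to0.
\]
So (1) and (2) follow from Thm.~\ref{thm1} if $\rho>0$, and from Thm.~\ref{thm2} with this $\theta$ if $\mu>1$.

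Let $\mu+\rho>1$. For $\theta_\pm$ as above we have $\theta_-(H_\out)\le c^\vac\le\theta_+(H_\out)$. By Lemma~\ref{lem:riesz}, every limit point of $c^+(t)$ lies between $\theta_-(E_\out)$ and $\theta_+(E_\out)$. It is therefore Hadamard by Thm.~\ref{thm2} (2). This proves (3).

Let $\mu>1$ and $\Omega_t=\e^{-\ii tH_\out}J_tU(t,0)$. By \eqref{eq:J} and \eqref{eq:bdd}, $\p_t\Omega_tu$ and $\p_t\Omega_t^*u$ are $O(t^{-\mu})$ for $u\in\Cc(\Sigma)$. Hence $\Omega_t$ and $\Omega_t^*$ converge strongly. As $c^\vac$ commutes with $H_\out$, $c^+(t)=\Omega_t^*c^\vac\Omega_t$ converges strongly to a projection, which is Hadamard by (3).
\end{proof}

\section{Optimality}\label{s:ex}
We now prove necessity in Thm.~\ref{thm3}. Note that the class of type $(\mu,\rho)$ grows when $\mu$ or $\rho$ decreases.

We take $\Sigma=X\times\mathbb T^{d-1}$ with the trivial spin structure, where $X$ is $\R$ or $\R/2\pi\mathbb Z$. We set $b=0$ and $h_t=a(t,x)^{-2}dx^2+h_{\mathbb T}$, with $h_{\mathbb T}$ flat of volume one, $a\to1$, and $m=m(t,x)$. Then $J_t=\one$. The spinors which depend only on $x$ form a subspace invariant under all operators involved, and we compute in this subspace. There
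\[
H(t)=\alpha_1a^{1/2}D_xa^{1/2}+m\alpha_0.
\]
Coefficients given for $t\ge1$ are extended smoothly, and are static for $t\le0$.

\subsection{Non-existence of the limit}
\begin{proposition}\label{prop:non}
Let $a=1$. In each of the following cases there is a vacuum for which $c^+(t)$ has no weak limit:
\begin{enumerate}
\item $X=\R/2\pi\mathbb Z$ and $m=1+t^{-1}\cos(2\sqrt2\,t)$, which is massive of type $(1,0)$;
\item $X=\R/2\pi\mathbb Z$ and $m=t^{-1}$, which is of type $(1,1)$;
\item $X=\R$ and $m=3t^{-\mu}\tanh(t^{-\mu}x)$ with $0<\mu<1$, which is of type $(\mu,1)$ with $\Ker H_\out=\{0\}$.
\end{enumerate}
\end{proposition}
This proves the negative statements in Thm.~\ref{thm3} (1) and (4).

\begin{proof}
(1) On the Fourier mode $\e^{\ii x}$, $H_\out$ is the matrix $H_0=\alpha_1+\alpha_0$, with $H_0^2=2$. We have $\alpha_0=\frac12H_0+Y$, where $Y=\frac12(\alpha_0-\alpha_1)$ anticommutes with $H_0$. So $V(t)=\e^{-\ii tH_0}U(t,0)$ solves $V'=\ii t^{-1}FV$, where
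\[
F(t)=\cos(2\sqrt2\,t)\big(\tfrac12H_0+Y\e^{2\ii tH_0}\big)
\]
is periodic with mean $Y/2$. The derivative of $\e^{-\ii(Y/2)\log t}V$ is $\ii t^{-1}\e^{-\ii(Y/2)\log t}(F-Y/2)V$. As $F-Y/2$ has a bounded primitive, one integration by parts shows that $\e^{-\ii(Y/2)\log t}V$ tends to a unitary $S$. Thus
\[
2c^+(t)-\one=2^{-1/2}S^*H_0\e^{\ii Y\log t}S+o(1),
\]
which has no limit.

(2) The kernel of $H_\out$ consists of the constant spinors. On it $U(t,1)=\e^{\ii\alpha_0\log t}$, and it suffices to choose $c^\vac=\frac12(\one+\alpha_1)$ there.

(3) Let $(T_te)(x)=t^{-\mu/2}e(t^{-\mu}x)$ and $\mathcal A=\frac12(yD_y+D_yy)$. Then
\[
\p_tT_t=-\ii\mu t^{-1}T_t\mathcal A,\qquad H(t)T_t=t^{-\mu}T_tH_1,\qquad H_1=\alpha_1D_y+3\tanh(y)\alpha_0.
\]
Let $e$ be a Schwartz function with $H_1e=\lambda e$, and $\tilde e=(y\alpha_1+\ii\lambda y^2)e$. From $[H_1,y]=-\ii\alpha_1$ and $H_1\alpha_1+\alpha_1H_1=2D_y$ we get $(H_1-\lambda)\tilde e=2\mathcal Ae$. With $s=t^{1-\mu}/(1-\mu)$, it follows that
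\[
(\p_t-\ii H(t))\,\e^{\ii\lambda s}T_t\big(e-\tfrac\mu2t^{\mu-1}\tilde e\big)=O(t^{\mu-2})\quad\text{in }\cH.
\]
This error is integrable, so there is an exact solution $\psi_e(t)=\e^{\ii\lambda s}T_te+o(1)$.

Choose a constant unit spinor $v$ with $\ii\alpha_1\alpha_0v=v$, and let $v'=-\ii\alpha_1v$, which is orthogonal to $v$. With $Q=\p_y+3\tanh y$ we have $H_1(p_0v+p_1v')=(Q^*p_1)v+(Qp_0)v'$. The function $p=\p_y\sech y$ satisfies $QQ^*p=(-\p_y^2+9-6\sech^2y)p=8p$. Hence
\[
e=(\sech^3y)\,v,\qquad e'=8^{-1/2}(Q^*p)v+pv'
\]
are eigenvectors of $H_1$, with eigenvalues $0$ and $\sqrt8$. The operator $\sgn H_\out=-\ii\alpha_1\p_x|D_x|^{-1}$ commutes with $T_t$. Therefore
\[
(\psi_{e'}(t)|\sgn(H_\out)\psi_e(t))=\e^{-\ii\sqrt8s}\int_\R\sech y\,|D_y|\sech^3y\,dy+o(1).
\]
The integral is positive, because $\sech$ and hence $\sech^3$ have positive Fourier transforms. So this matrix element has no limit.
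\end{proof}

\subsection{Travelling waves: the massless case}\label{ss:wave}
From now on $X=\R$ and $0\le\rho<1$. Fix a real odd $\varphi\in\Cc(\R)$ with $|\varphi|\le2$ and $\varphi(y)=y$ on $[-1,1]$. Let $A$ be smooth, with $0\le A\le\frac14$, $A=0$ for $t\le1$, and $A^{(n)}=O(t^{-\mu-n})$. We set
\begin{equation}\label{eq:a}
a(t,x)=1+A(t)\varphi(y),\qquad y=t^{-\rho}(x-t),
\end{equation}
with $a=1$ for $t\le1$. Since $\p_ty=-t^{-\rho}-\rho y/t$, this metric is of type $(\mu,\rho)$.

We write $\psi=\psi_R+\psi_L$ with $\alpha_1\psi_R=-\psi_R$ and $\alpha_1\psi_L=\psi_L$. If $m=0$, then $\psi_R$ is transported as a half-density along $\dot x=a(t,x)$, and $x=t$ is a trajectory. We fix a constant unit spinor $v$ with $\alpha_1v=-v$, and a function $0\le u_0\in\Cc((0,1))$ of $L^2$ norm one.

\begin{proposition}
Let $m=0$ and $A(t)=t^{\rho-1}$ for $t\ge t_1$. Then no limit point of $c^+(t)$ is Hadamard.
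\end{proposition}
This example is of type $(1-\rho,\rho)$, so it proves necessity in Thm.~\ref{thm3} (3).

\begin{proof}
For $t\ge t_1$ the trajectories satisfy $t\dot y=\varphi(y)-\rho y$. Let $y_*>1$ be the first positive zero of the right-hand side. As $t\to\infty$, compact subsets of $\{0<\pm y<y_*\}$ shrink to the point $\pm y_*$.

Let $u^\pm_\epsilon(x)=\epsilon^{-1/2}u_0(\pm x/\epsilon)v$. For small $\epsilon$, the support of $U(t,0)u_\epsilon^\pm$ shrinks to $\pm y_*$ in the coordinate $y$. The $L^1$ norm of this half-density in the coordinate $y$ therefore tends to $0$.

On the component $\psi_R$, $c^\vac=\one_{\R^-}(D_x)$. Off the diagonal its kernel is a non-zero multiple of $(x-x')^{-1}$, and it has the same form in the coordinate $y$. Hence every limit point $c^+$ satisfies $(u_\epsilon^-|c^+u_\epsilon^+)=0$. On the other hand $(u_\epsilon^-|c^\vac u_\epsilon^+)$ is a non-zero constant independent of $\epsilon$.

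By Thm.~\ref{thm2}, $c^\vac$ is Hadamard for the static operator, which equals $D$ for $t\le1$. Since $\|u_\epsilon^+\|_{L^1}\to0$ as $\epsilon\to0$, Lemma~\ref{lem:dom} (2) shows that $c^+$ is not Hadamard.
\end{proof}

\subsection{Travelling waves: the massive case}\label{ss:massive}
Let $0<\rho<1$ and let $a$ be as in \eqref{eq:a}. Let $\mathcal Q$ be the Fr\'echet space of real Schwartz functions supported in $[1,\infty)$. For $q\in\mathcal Q$ we take $m=1+q(t)$. Then $D$ is massive of type $(\mu,\rho)$, so $c^+(t)$ has a norm limit $P(q)$. The redshift along $x=t$ is
\[
Z(T)=\exp\int_0^TA(t)t^{-\rho}dt.
\]

\begin{proposition}
If $Z$ is not polynomially bounded, then the set of $q$ for which $P(q)$ is Hadamard is meagre in $\mathcal Q$.
\end{proposition}

If $\mu+\rho<1$, the proposition applies with $A=t^{-\mu}$ for large $t$. Together with Baire's theorem and Prop.~\ref{prop:non} (1), this proves necessity in Thm.~\ref{thm3} (2).

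More generally, if $|A'|\le CA/t$ for large $t$, then $z$ is comparable to $At^{-\rho}$. For these metrics, (R) therefore holds if and only if $P(q)$ is Hadamard for all $q$. For instance, $A=t^{\rho-1}\log\log t$ shows that $z=O(t^{-1}\log\log t)$ is not enough in Thm.~\ref{thm1} (2).

\begin{proof}
For $T\ge1$ and $0\le t\le T$ we set
\[
\psi_0(t,x)=l(t)^{-1/2}u_0\big((x-t)/l(t)\big)v,\qquad l(t)=T^{-4}Z(t)/Z(T),
\]
and $u_T=\psi_0(0)$. The function $\psi_0$ is supported in the strip $0\le x-t\le T^{-4}$, where $a=1+At^{-\rho}(x-t)$. So it solves the massless equation. Moreover $u_T$ is supported in $[0,1]$, and $\|u_T\|_{L^1}\le Z(T)^{-1/2}$. In the first two steps $q$ is fixed, $U$ is the corresponding evolution, and $T\to\infty$.

\emph{Step 1: the mass has little effect on this wave packet.} Let $\psi(t)=U(t,0)u_T$. It satisfies $\p_t|\psi|^2=\p_x\big(a(|\psi_L|^2-|\psi_R|^2)\big)$. With $\zeta(x)=\min(\max(x,0),T^{-4})$ we get
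\[
\p_t\int\zeta(x-t)|\psi|^2dx=\int_t^{t+T^{-4}}\big((a-1)|\psi_R|^2-(a+1)|\psi_L|^2\big)dx.
\]
In the strip $0\le a-1\le T^{-4}$, hence
\[
\int_0^T\int_t^{t+T^{-4}}|\psi_L|^2\,dx\,dt\le2T^{-3}.
\]
Now $\p_t(\psi_0|\psi)=\ii m(\psi_0|\alpha_0\psi_L)$. By the Cauchy-Schwarz inequality, $(\psi_0(T)|\psi(T))=1+O(T^{-1})$. Both vectors have norm one, so
\begin{equation}\label{eq:packet}
U(T,0)u_T=\psi_0(T)+o(1).
\end{equation}

\emph{Step 2: a short pulse at time $T$ changes the state on $u_T$.} Fix $0\le q_*\in\Cc((0,1))$ of integral one, and set $q_T(t)=T^5q_*(T^5(t-T))$. By Duhamel's formula, uniformly in $T$,
\[
P(q+\epsilon q_T)-P(q)=\ii\epsilon\int q_T(t)U(0,t)[P_t,\alpha_0]U(t,0)\,dt+O(\epsilon^2),
\]
where $P_t=U(t,0)P(q)U(0,t)$. As $t\to\infty$, $P_t$ tends in norm to $c^\vac=\frac12\big(\one+(\alpha_1D_x+\alpha_0)\langle D_x\rangle^{-1}\big)$. So $[P_t,\alpha_0]$ tends to $B=\alpha_1\alpha_0D_x\langle D_x\rangle^{-1}$.

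The $H^1$ norms of $\psi_0(T)$ and $B\psi_0(T)$ are $O(T^4)$. For $|t-T|\le T^{-5}$, the operators $U(t,T)^{\pm1}$ thus change these vectors by $O(T^{-1})$. By \eqref{eq:packet}, the integral above applied to $u_T$ equals $U(0,T)B\psi_0(T)+o(1)$. By scaling, $\|B\psi_0(T)\|\to1$. Hence, for each $L\ge1$,
\begin{equation}\label{eq:pulse}
\|(P(q+T^{-L}q_T)-P(q))u_T\|=T^{-L}(1+o(1)).
\end{equation}

\emph{Step 3: conclusion.} For integers $n\ge1$ let
\[
\mathcal Q_n=\{q\in\mathcal Q:\ \|(P(q)-c^\vac)u_T\|\le nZ(T)^{-1/2}\text{ for all }T\ge1\}.
\]
These sets are closed, since $\|P(q)-P(q')\|\le2\|q-q'\|_{L^1}$. As in Subsect.~\ref{ss:wave}, $c^\vac$ is Hadamard for an operator equal to $D$ for $t\le1$. By Lemma~\ref{lem:dom} (2), if $P(q)$ is Hadamard then $q$ lies in some $\mathcal Q_n$.

Suppose that some $\mathcal Q_n$ has an interior point $q$. Each seminorm of $q_T$ is polynomially bounded in $T$. So there is $L\ge1$ such that $q+T^{-L}q_T\in\mathcal Q_n$ for all large $T$. Then \eqref{eq:pulse} gives $T^{-L}(1+o(1))\le2nZ(T)^{-1/2}$. Thus $Z(T)=O(T^{2L})$, contrary to the hypothesis. So all the $\mathcal Q_n$ are nowhere dense.
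\end{proof}

\begin{thebibliography}{SVW}
\bibitem[BGM]{BGM} C.~B\"ar, P.~Gauduchon, A.~Moroianu, Generalized cylinders in semi-Riemannian and spin geometry, Math. Z. 249 (2005), 545--580.
\bibitem[BG]{BG} J.-P.~Bourguignon, P.~Gauduchon, Spineurs, op\'erateurs de Dirac et variations de m\'etriques, Comm. Math. Phys. 144 (1992), 581--599.
\bibitem[Ch]{Ch} P.~Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, J. Funct. Anal. 12 (1973), 401--414.
\bibitem[DG]{DG} J.~Derezi\'nski, C.~G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.
\bibitem[DS]{DS} J.~Derezi\'nski, D.~Siemssen, An evolution equation approach to the Klein-Gordon operator on curved spacetime, arXiv:1709.03911.
\bibitem[Di]{Di} J.~Dimock, Dirac quantum fields on a manifold, Trans. Amer. Math. Soc. 269 (1982), 133--147.
\bibitem[FMR]{FMR} F.~Finster, S.~Murro, C.~R\"oken, The fermionic projector in a time-dependent external potential: mass oscillation property and Hadamard states, arXiv:1501.05522.
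\bibitem[FH]{FH} K.~Fredenhagen, R.~Haag, On the derivation of Hawking radiation associated with the formation of a black hole, Comm. Math. Phys. 127 (1990), 273--284.
\bibitem[GS]{GS} C.~G\'erard, T.~Stoskopf, Hadamard property of the in and out states for Dirac fields on asymptotically static spacetimes, arXiv:2108.11955.
\bibitem[GW]{GW} C.~G\'erard, M.~Wrochna, Hadamard property of the in and out states for Klein-Gordon fields on asymptotically static spacetimes, Ann. Henri Poincar\'e 18 (2017), 2715--2756.
\bibitem[HW]{HW} M.~Hastings, X.-G.~Wen, Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance, Phys. Rev. B 72 (2005), 045141.
\bibitem[Ho]{Ho} S.~Hollands, The Hadamard condition for Dirac fields and adiabatic states on Robertson-Walker spacetimes, Comm. Math. Phys. 216 (2001), 635--661.
\bibitem[Le]{Le} M.~Lesch, The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators, Contemp. Math. 366 (2005), 193--224.
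\bibitem[Mo]{Mo} M.~Molodyk, Classical and quantum scattering of massive Klein-Gordon fields in asymptotically flat spacetimes, arXiv:2610.17819.
\bibitem[Ne]{Ne} G.~Nenciu, Linear adiabatic theory. Exponential estimates, Comm. Math. Phys. 152 (1993), 479--496.
\bibitem[SV1]{SV1} H.~Sahlmann, R.~Verch, Passivity and microlocal spectrum condition, Comm. Math. Phys. 214 (2000), 705--731.
\bibitem[SV2]{SV2} H.~Sahlmann, R.~Verch, Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime, Rev. Math. Phys. 13 (2001), 1203--1246.
\bibitem[SVW]{SVW} A.~Strohmaier, R.~Verch, M.~Wollenberg, Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh-Schlieder theorems, J. Math. Phys. 43 (2002), 5514--5530.
\end{thebibliography}
\end{document}
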